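\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\h}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\scA}{\mathcal A}
\newcommand{\scL}{\mathcal L}
\newcommand{\la}{\lambda}
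\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}

\begin{document}

\title{On elementary conjugacy of Cartan subalgebras in non-fgc Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cartan subalgebras of a non-fgc Lie torus $\lsl_\ell(Q)$ are conjugate under elementary automorphisms if and only if $\ell\ge3$, and we describe all its maximal ad-diagonalizable subalgebras. The key result is that every quantum torus which is not finite over its centre has stable rank two.
\end{abstract}

\maketitle

\section*{Introduction}

The conjugacy theorems of Chevalley for split simple Lie algebras, and of Peterson and Kac \cite{PK} for Kac--Moody algebras, say more than that two Cartan subalgebras differ by an automorphism. The automorphism can be taken to be a product of exponentials of root vectors. This paper determines when the same is true for the non-fgc Lie tori, the centreless cores of extended affine Lie algebras (EALAs) which are not finitely generated over their centroids.

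Over a field $k$ of characteristic $0$ such a Lie torus has the form
\[ \scL=\lsl_\ell(Q),\qquad \ell\ge2. \]
Here $Q$ is a quantum torus, with invertible generators $x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, and some $q_{ij}$ is not a root of unity. We call such a $Q$ non-fgc as well. The standard Cartan subalgebra $\h$ consists of the diagonal matrices of trace $0$ with entries in $k$.

Conjugacy for fgc Lie tori and their EALAs is due to Chernousov, Gille and Pianzola \cite{CGP} and to Chernousov, Neher, Pianzola and Yahorau \cite{CNPY}. In the non-fgc case Chernousov, Neher and Pianzola \cite{CNP1} obtained conjugacy under $\GL_\ell(Q)$ by specializing to finite fields. They later showed that the conjugating automorphism can be chosen so that it lifts to the EALA \cite{CNP2}. Neither result says that it can be chosen elementary.

Let $\EL_\ell(Q)$ be the group generated by the matrices $1+aE_{ij}$, $a\in Q$, $i\ne j$. Conjugation by $1+aE_{ij}$ is $\exp\ad(aE_{ij})$. Let $\Aut_e(\scL)$ be the group generated by all $\exp\ad u$ with $u\in\scL$ and $\ad u$ nilpotent. Our positive statement uses the first, smaller, supply of automorphisms and our negative statement the second.

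\medskip
{\bf Main Theorem.} {\it Let $f\colon\lsl_{\ell'}(Q')\to\lsl_\ell(Q)$ be an isomorphism of non-fgc Lie tori, with standard Cartan subalgebras $\h'$ and $\h$. Then $\ell=\ell'$ and $f(\h')=g\h g^{-1}$ for some $g\in\GL_\ell(Q)$. Moreover:
\begin{enumerate}
\item[\rm(a)] If $\ell\ge3$, one can take $g\in\EL_\ell(Q)$.
\item[\rm(b)] If $\ell=2$, then for every non-fgc $Q$ the Cartan subalgebras $g\h g^{-1}$, $g\in\GL_2(Q)$, fall into infinitely many classes under $\Aut_e(\lsl_2(Q))$.
\end{enumerate}}
\medskip

The first assertion is the theorem of \cite{CNP1}, which we reprove without specialization. Parts (a) and (b) are new. We also treat arbitrary maximal ad-diagonalizable subalgebras (MADs), which were known not to be conjugate in general in the fgc case \cite{CGP,Ya}. In a non-fgc $\lsl_\ell(Q)$ all MADs have dimension $\ell-1$, and their $\GL_\ell(Q)$-classes correspond to unordered $\ell$-tuples of projective modules of rank one (Theorem~\ref{mad}).

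Part (a) and the description of the MADs rest on a quantum version of the theorems of Quillen and Suslin.

\medskip
{\bf Theorem A.} {\it A non-fgc quantum torus $Q$ over any field has stable rank $2$. Every finitely generated projective $Q$-module of rank at least $2$ is free, and $\GL_\ell(Q)=\EL_\ell(Q)\cdot\diag(Q^\times,1,\dots,1)$ for $\ell\ge3$.}
\medskip

The question about projective modules is Artamonov's quantum Serre problem \cite{Ar5}. He obtained freeness for parameters in general position \cite{Ar2}, and studied projective modules and $K_1$-stability at roots of unity \cite{Ar3,Ar4}. In characteristic $0$ the root of unity case also falls under Stavrova's theorems on isotropic reductive groups \cite{St}. The model for the bound on the stable rank is Stafford's theorem on Weyl algebras \cite{Sf1}, which Jaikin-Zapirain extended to certain crossed products of simple rings with supersolvable groups \cite{JZ}. For simple $Q$, Theorem A belongs to that circle of results. Its point is that nothing is assumed about the $q_{ij}$ beyond one of them having infinite order. In particular the centre of $Q$ may have large dimension, and the fibres of $Q$ over it may have zero divisors.

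The idea of the proof is as follows. If $x$ is a suitable monomial and $p$ a general polynomial, the conjugates $p(\gamma x)$ of $p(x)$ behave like infinitely many independent variables. We replace them by actual variables, solve the problem there by an ascending chain argument, and then substitute back.

\medskip
{\em Notation.} $F$ is an arbitrary field and $k$ a field of characteristic $0$. Modules are right modules, and projective modules are finitely generated. Matrices act on columns from the left.

\medskip
{\em Structure of the paper.} Section 1 contains background on quantum tori and two lemmas on modules of rank one. Theorem A is proved in Section 2, and the MADs are described in Section 3. Section 4 constructs the invariant needed for $\ell=2$. The Main Theorem is proved in Section 5.

\section{Some results on quantum tori}

\subsection{Basic properties}\label{basic}
Let $Q=\bigoplus_{\la\in\La}Fx^\la$ be a quantum torus, where $\La=\ZZ^n$ and $x^\la=x_1^{\la_1}\cdots x_n^{\la_n}$. Define the bicharacter $\omega$ by $x^\la x^\nu=\omega(\la,\nu)x^\nu x^\la$, and let $\Xi$ be its radical. The following facts are standard; see also \cite[\S1]{CNP1}.

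The ring $Q$ is an iterated skew Laurent extension of $F$. It is thus a noetherian domain of finite global dimension, with a division ring of fractions $D$. Its units are the non-zero multiples of the $x^\la$. Its centre $Z=\bigoplus_{\xi\in\Xi}Fx^\xi$ is a Laurent polynomial ring, $Q$ is free over $Z$ with a basis containing $1$, and $Q=Z\oplus[Q,Q]$. The torus is non-fgc exactly when $\La/\Xi$ is infinite, and then $F$ is infinite.

Conjugation by monomials acts on the spaces $x^\la Z$, $\la\in\La/\Xi$, through distinct characters. Hence
\begin{equation}\label{ideals}
I=(I\cap Z)Q\quad\text{for every two-sided ideal $I$ of $Q$.}
\end{equation}

The Newton polytope $N(a)$ of $0\ne a\in Q$ is the convex hull of the exponents occurring in $a$. For $\chi\in\Hom(\La,\mathbb R)$ put $\deg_\chi a=\max\chi(N(a))$. Since $Q$ is a domain, $\deg_\chi$ is additive on products. So $N(ab)=N(a)+N(b)$, and $\deg_\chi$ extends to a homomorphism $D^\times\to\mathbb R$.

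\subsection{Results from $K$-theory}\label{K}
A ring $A$ has {\em stable rank at most $2$} if, whenever $aA+bA+cA=A$, there are $f,g\in A$ with $(a+cf)A+(b+cg)A=A$. We use two known results.
\begin{enumerate}
\item[(i)] Over a noetherian domain $A$ of stable rank $s$, stably free modules of rank at least $s$ are free \cite[11.3.7]{MR}, and $\GL_\ell(A)/\EL_\ell(A)\to K_1(A)$ is bijective for $\ell\ge s+1$ \cite{Va}.
\item[(ii)] Let $A$ be regular noetherian and $S=A[y^{\pm1};\sigma]$. Then $K_0(A)\to K_0(S)$ is onto, and there is an exact sequence $K_1(A)\to K_1(S)\to K_0(A)$ in which $[y]$ maps to $\pm[A]$ \cite{FH}.
\end{enumerate}
By (ii) and induction on $n$, every projective $Q$-module is stably free and $Q^\times\to K_1(Q)$ is onto.

\medskip
The next example is of a type going back to Artamonov \cite{Ar1} and Stafford \cite{Sf2}.

\begin{lemma}\label{nonfree}
Write $x=x_1$, $y=x_2$, $q=q_{12}$, and assume $q\ne1$. Put
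\[ \rho=(x-1,\;y-1),\qquad \sigma=\frac1{q-1}\begin{pmatrix}y-q\\1-qx\end{pmatrix}. \]
Then $\rho\sigma=1$, and the kernel of $\rho\colon Q^2\to Q$ is projective of rank one but not free.
\end{lemma}

\begin{proof}
From $xy=qyx$ we get $(x-1)(y-q)-(y-1)(qx-1)=q-1$, that is, $\rho\sigma=1$. The kernel is isomorphic to $I=(x-1)Q\cap(y-1)Q$. Multiplying the identity on the right by $y-1$ and by $x-1$ shows that $I$ contains $(x-1)(y-q)(y-1)$ and $(y-1)(qx-1)(x-1)$.

Suppose $I=zQ$ with $z=(x-1)a=(y-1)b$. Then $(y-q)(y-1)\in aQ$ and $(qx-1)(x-1)\in bQ$. So $N(a)$ lies on a line parallel to the second axis, and $N(b)$ on a line parallel to the first. Comparing the two expressions for $N(z)$ shows that it is a unit square. After multiplying $z$ on the right by a unit we have
\[ (x-1)(y-\alpha)=(y-1)(\beta x-\gamma),\qquad \alpha,\beta,\gamma\in F. \]
The four coefficients give $q=\beta=\alpha=\gamma=1$, a contradiction.
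\end{proof}

The following criterion will replace specialization. Related statements on Picard groups of particular quantum tori are in \cite{BRT,Ti}.

\begin{lemma}\label{rigid}
A projective $Q$-module $P$ of rank one is free if $\End_Q(P)$ is spanned over $F$ by its units.
\end{lemma}

\begin{proof}
We may assume that $P$ is a right ideal of $Q$. Then $\End_Q(P)$ is $B=\{u\in D:uP\subset P\}$, and $P\subset B$. Choose $0\ne p\in P$ such that $N(p)$ has as few lattice points as possible. Any $p'\in P$ with $N(p')=N(p)$ lies in $Fp$, since otherwise we could cancel the coefficient at a vertex and get a smaller polytope.

Let $u\in B^\times$. For each $m\in\ZZ$ we have $u^mp\in Q$, so $\chi\mapsto m\deg_\chi u+\deg_\chi p$ is convex. Letting $m\to\pm\infty$ shows that $\chi\mapsto\deg_\chi u$ is both convex and concave, hence linear. Thus $N(up)=N(p)+\la$ for some $\la\in\La$, and so $up\in F^\times px^\la$.

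It follows that $p^{-1}Bp=\bigoplus_{\la\in\La'}Fx^\la$ for a subgroup $\La'$ of $\La$. This algebra contains $p^{-1}Pp$, hence $p$ and all $x^\la p$. Therefore $\La'=\La$, and $P'=p^{-1}P$ is a $Q$-subbimodule of $D$.

The two-sided ideal $\{a\in Q:aP'\subset Q\}$ contains $p$, so by \eqref{ideals} it contains some $0\ne z\in Z$. Again by \eqref{ideals}, $zP'=JQ$ for an ideal $J$ of $Z$. Now $JQ\simeq P$ is projective over $Z$ and has $J$ as a direct summand. As $Z$ is factorial, $J$ is principal, and $P\simeq Q$.
\end{proof}

\section{The stable rank of a non-fgc quantum torus}

\subsection{Setting}\label{set}
In this section $Q$ is non-fgc. Let $\La_0/\Xi$ be the torsion subgroup of $\La/\Xi$, say of order $r$, and write $\La=\La_0\oplus\Gamma$. Then $\Gamma\simeq\ZZ^d$ with $d>0$. The projection onto $\Gamma$ gives a $\Gamma$-grading of $Q$ with $Z$ in degree $0$. Supports will refer to this grading.

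For a prime ideal $\pp$ of $Z$ with residue field $\kappa(\pp)$ and a $Z$-module $M$, put $M(\pp)=M\ot_Z\kappa(\pp)$. If $M$ is a cyclic module over a $Z$-algebra, then
\begin{equation}\label{fibres}
M(\pp)=0\text{ for all }\pp\quad\Longrightarrow\quad M=0.
\end{equation}
Indeed, a non-zero $M$ has a simple quotient, and by Schur's Lemma this is a vector space over some $\kappa(\pp)$.

The algebra $Q(\pp)$ is $\Gamma$-graded, with components of dimension $r$ over $\kappa(\pp)$. Its subalgebra
\[ R(\pp)=\textstyle\bigoplus_{\gamma\in\Gamma}\kappa(\pp)x^\gamma \]
is a quantum torus, hence a domain, and $Q(\pp)$ is a free left $R(\pp)$-module. Call $e\in Q(\pp)$ {\em regular} if $ez=0$ implies $z=0$. A homomorphism $\chi\colon\La\to\ZZ$ vanishing on $\La_0$ induces $\ZZ$-gradings of $Q$ and $Q(\pp)$. An element whose highest or lowest $\chi$-component is a non-zero element of $R(\pp)$ is regular.

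We call a right ideal $I$ of $Q$ {\em large} if there is a finite set $\Phi\subset\Gamma$ such that, for every $\pp$, the right ideal $IQ(\pp)$ contains a non-zero element of $R(\pp)$ supported in $\Phi$.

\medskip
We first record a uniform version of the usual counting proof of the Ore condition.

\begin{lemma}\label{count}
For every finite $\Phi\subset\Gamma$ there is a finite $\Psi\subset\Gamma$ with the following property. For every $\pp$ and every regular $e\in Q(\pp)$ supported in $\Phi$, there is $e'\in Q(\pp)$ supported in $\Psi$ with $0\ne ee'\in R(\pp)$.
\end{lemma}

\begin{proof}
Let $W_m$ be the space of elements of $Q(\pp)$ supported in the cube $[-m,m]^d$, and choose $c$ with $\Phi\subset[-c,c]^d$. Then $eW_m$ has codimension $r\big((2m+2c+1)^d-(2m+1)^d\big)$ in $W_{m+c}$, while $R(\pp)\cap W_{m+c}$ has dimension $(2m+2c+1)^d$. These two subspaces meet non-trivially once $m$ exceeds a bound depending only on $r,c,d$.
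\end{proof}

\begin{proposition}\label{large}
If $a,\alpha,b\in Q$ satisfy $a\alpha+b=1$, then $(a+bf)Q$ is large for some $f\in Q$.
\end{proposition}

\begin{proof}
Fix $0\ne\chi\colon\La\to\ZZ$ vanishing on $\La_0$. Choose $s=x^\gamma$, $\gamma\in\Gamma$, of such high degree that $s$ is the highest component of $a+s$ and that only positive degrees occur in $\alpha s$. Then $a+s$ is regular in every $Q(\pp)$. By Lemma~\ref{count} there are $e_\pp\in Q(\pp)$, all supported in one finite set, with $0\ne(a+s)e_\pp\in R(\pp)$.

Put $f=s\sum_{j=0}^{m-1}(-\alpha s)^j$. Using $a\alpha+b=1$ we find
\[ (a+bf)(1+\alpha s)e_\pp=(a+s)e_\pp-bs(-\alpha s)^me_\pp. \]
We can choose $m$, independently of $\pp$, so that all degrees in the last term exceed all degrees in $(a+s)e_\pp$. The displayed elements of $(a+bf)Q(\pp)$ then have their lowest component in $R(\pp)\setminus\{0\}$, so they are regular. They are all supported in one finite set. A second application of Lemma~\ref{count} finishes the proof.
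\end{proof}

The next result is the heart of the matter. It is akin to the cyclicity of torsion modules over Weyl algebras, conjectured by Stafford and proved in \cite{AMP}. As there, we use a monic element and coprime translates of polynomials. The passage to independent variables takes the place of the characteristic varieties used in \cite{AMP}.

\begin{proposition}\label{cyclic}
Let $I$ be a large right ideal, and suppose $I+bQ+cQ=Q$. Then $I+(b+cf)Q=Q$ for some $f\in Q$.
\end{proposition}

\begin{proof}
{\em Step 1: choice of coordinates.} Let $\Phi$ be as in the definition of a large ideal, with $|\Phi|\ge2$. Let $\Sigma$ be the set of non-zero differences of elements of $\Phi$. No non-zero multiple of $\sigma\in\Sigma$ lies in $\Xi$, so $\omega(\La,\sigma)$ is infinite. Hence the $\mu\in\La$ for which $\omega(\mu,\sigma)$ is a root of unity form a subgroup of smaller rank. Choose $\mu$ outside these finitely many subgroups, and put
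\[ x=x^\mu,\qquad \theta=\omega(\mu,\cdot),\qquad G=\theta(\La)\subset F^\times. \]
For every polynomial $p$ over $F$ we have
\begin{equation}\label{shift}
p(x)\,x^\la=x^\la\,p(\theta(\la)x).
\end{equation}
The elements of $\theta(\Sigma)$ have infinite order in the finitely generated group $G$. So there is an epimorphism $\phi\colon G\to\ZZ$ which kills none of them. Then $\chi=\phi\circ\theta$ vanishes on $\La_0$ and is injective on $\Phi$. Let $A\subset Q$ be the component of $\chi$-degree $0$. Choose $y=x^\eta$ with $\chi(\eta)=1$, and put $g_1=\theta(\eta)$.

For each $\pp$, the right ideal $IQ(\pp)$ contains an element whose highest $\chi$-component is a unit. After right multiplication by a unit this element has the form $y^t+\sum_{0\le i<t}y^ia_i$ with $a_i\in A(\pp)$. Thus, if $\xi$ is the class of $1$ in $Q(\pp)/IQ(\pp)$, or in a quotient of this module,
\begin{equation}\label{monic}
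\xi y^j\in\textstyle\sum_{0\le i<t}\xi y^iA(\pp)\qquad\text{for all }j\ge0.
\end{equation}

\smallskip
{\em Step 2: the generic problem.} Let $T=F[s_g:g\in G]$ be a polynomial ring and $K$ its fraction field. Make $\widetilde Q=Q\ot_FK$ into a ring, containing $Q$ and $K$, by the rule
\[ s_g\,x^\la=x^\la\,s_{\theta(\la)g}. \]
This is a crossed product of $K$ with $\La$, and $Z$ is central in it. We claim that
\begin{equation}\label{generic}
I\widetilde Q+(b+cs_1)\widetilde Q=\widetilde Q.
\end{equation}
Fix $\pp$ and put $M=Q(\pp)/IQ(\pp)$. The classes $u,v$ of $b,c$ generate $M$. By \eqref{fibres} it suffices to show that $w=u\ot1+v\ot s_1$ generates the $\widetilde Q(\pp)$-module $M\ot_FK$.

The subring $A\ot_FK$ is an iterated skew Laurent extension of the field $K$, so it is noetherian. The same holds for $\widetilde A=A(\pp)\ot_FK$, which is a central localization of a quotient of it. By \eqref{monic}, $M^+=\sum_{j\ge0}\xi y^jA(\pp)$ is finitely generated over $A(\pp)$. So $M^+\ot_FK$ is a noetherian $\widetilde A$-module. For all $j$ from some $j_0$ on, it contains
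\[ wy^j=uy^j\ot1+vy^j\ot s_{g_1^j}. \]
Hence there is $j>j_0$ with $wy^j\in\sum_{j_0\le i<j}wy^i\widetilde A$.

Let $K_1=F(s_g:\phi(g)<j)$. Conjugation by the monomials of $A$ preserves $K_1$. Therefore
\[ W=\textstyle\sum_{j_0\le i<j}wy^i\big(A(\pp)\ot_FK_1\big) \]
is a $K_1$-subspace of $M\ot_FK_1$, and $wy^j\in WK$. The variable $s_{g_1^j}$ is not in $K_1$, so some $K_1$-linear map $K\to K_1$ sends it to $1$ and sends $1$ to $0$. Applying this map to the second tensor factor of $wy^j$ gives $vy^j\ot1\in W$. Thus $w\widetilde Q(\pp)$ contains $v\ot1$, and then also $u\ot1$. This proves \eqref{generic}.

\smallskip
{\em Step 3: substitution.} Express $1$ as in \eqref{generic} and multiply on the right by a common denominator. We obtain $0\ne\Delta\in T$ with
\[ \Delta\in I\ot_FT+(b+cs_1)(Q\ot_FT). \]
For any polynomial $p$, \eqref{shift} shows that $s_g\mapsto p(gx)$ extends the identity of $Q$ to a ring homomorphism $Q\ot_FT\to Q$. It sends $\Delta$ to a polynomial $\Delta_p(x)$, which lies in
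\[ J=I+(b+cp(x))Q. \]
Only finitely many $s_g$ occur in $\Delta$, and the corresponding $g$ are distinct elements of the infinite field $F$. By interpolation we can choose $p$ so that $\Delta_p(1)=\Delta\big((p(g))_g\big)\ne0$. In particular $\Delta_p\ne0$.

\smallskip
{\em Step 4: $J=Q$.} Fix $\pp$, and let $\xi$ be the class of $1$ in $Q(\pp)/JQ(\pp)$. By \eqref{shift}, $\xi x^\la$ is annihilated by $\Delta_p(\theta(\la)x)$. So $\xi y^j$ is annihilated by $\Delta_p(g_1^jx)$. By \eqref{monic}, for $j\ge0$ it is also annihilated by a finite product of polynomials $\Delta_p(gx)$ with $0\le\phi(g)<t$.

If $\Delta_p(g_1^jx)$ and such a $\Delta_p(gx)$ have a common non-zero root, then $g_1^jg^{-1}$ is a quotient of two non-zero roots of $\Delta_p$. There are finitely many such quotients, whereas $\phi(g_1^jg^{-1})>j-t$. So for large $j$ the two annihilating polynomials are coprime in $F[x^{\pm1}]$. Hence $\xi y^j=0$ and $\xi=0$. Now \eqref{fibres} gives $J=Q$.
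\end{proof}

\subsection{Proof of Theorem A}
Suppose $a\alpha+b\beta+c\gamma=1$ in $Q$. By Proposition~\ref{large} there is $f$ such that $a'=a+(b\beta+c\gamma)f$ generates a large right ideal. Since $a'Q+bQ+cQ=Q$, Proposition~\ref{cyclic} gives $b'=b+cg$ with $a'Q+b'Q=Q$. Then $b'$ and
\[ a'-b'\beta f=a+c(\gamma-g\beta)f \]
also generate $Q$. So the stable rank is at most $2$. It is not $1$, by Lemma~\ref{nonfree} and \ref{K}(i). The other two assertions follow from \ref{K}: projective modules are stably free, and every class in $K_1(Q)$ is represented by a unit. \qed

\section{MADs of $\lsl_\ell(Q)$}

\subsection{Setting}
From now on $Q$ is a non-fgc quantum torus over $k$, and $\ell\ge2$. Put $V=Q^\ell$ and $\scA=\End_Q(V)=\Mat_\ell(Q)$. Let $\Tr\colon\scA\to Z$ be the matrix trace followed by the projection $Q\to Z$ along $[Q,Q]$. Its kernel is $\scL=\lsl_\ell(Q)=[\scA,\scA]$, and $\scA=Z\oplus\scL$. For an idempotent $e$, the value $\Tr(e)$ depends only on the class of $eV$ in $K_0(Q)$. So $\Tr(e)$ is the rank of $eV$.

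A subalgebra of $\scL$ is {\em AD} if $\ad h$ is diagonalizable over $k$ for each of its elements $h$. A {\em MAD} is a maximal AD subalgebra. An AD subalgebra is abelian: a relation $[h,h']=ch'$ with $c\ne0$ gives $(\ad h')^2h=0$, so $[h',h]=0$ and $h'=0$.

\begin{lemma}\label{diag}
Let $h\in\scL$.
\begin{enumerate}
\item[\rm(a)] If $\ad h$ is diagonalizable over $k$, then so is $h$ acting on $V$.
\item[\rm(b)] If $\ad h$ is nilpotent, then $h-\beta$ is nilpotent for some $\beta\in Z$. So $\exp\ad h$ is conjugation by a unipotent element of $\GL_\ell(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\ad h$ has finitely many eigenvalues in $k$. Embed $Q$ in the division ring $\mathcal D$ of Malcev--Neumann series for a total order on $\La$. The constant term $\tau\colon\mathcal D\to k$ satisfies $\tau(ab)=\tau(ba)$ and $\tau(1)=1$. For a composition factor $S$ of $\mathcal D^\ell$, viewed as a right $\mathcal D$-space with the endomorphism $h$, put
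\[ t(S)=\tau\big(\operatorname{tr}(h|_S)\big)/\dim_{\mathcal D}S. \]
This does not depend on the basis of $S$. If $[h,e]=ce$ with $0\ne e\in\scA$ and $c\in k$, then $e$ induces an isomorphism from $(\mathcal D^\ell/\ker e,\,h+c)$ to $(\operatorname{im}e,\,h)$. So $c=t(S')-t(S)$ for two composition factors $S,S'$, which leaves finitely many possibilities.

In both cases we therefore have $\varphi(\ad h)=0$ on $\scA$ for a monic $\varphi\in k[X]$ that splits over $k$. We can take $\varphi$ with simple roots in (a), and a power of $X$ in (b).

Let $K$ be the fraction field of $Z$. By \eqref{ideals}, $\scA_K=\scA\ot_ZK$ is simple with centre $K$. Hence $\scA_K\ot_K\scA_K^{\rm op}$ is simple and acts faithfully on $\scA_K$. Thus
\[ \varphi(h\ot1-1\ot h)=0\quad\text{in }K[h]\ot_KK[h]. \]
So $h$ is algebraic over $K$, and its minimal polynomial $m$ satisfies $\varphi(X-Y)\in(m(X),m(Y))$. If $\beta$ is a root of $m$ in an algebraic closure of $K$, then $m(X)$ divides $\varphi(X-\beta)$. All roots of $m$ therefore lie in $\beta+k$, and taking their sum shows $\beta\in K$.

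Now $\varphi(h-\beta)=0$. Applying $\ell^{-1}\Tr$ shows that $\beta$ is integral over $Z$, so $\beta\in Z$. This proves (b). In case (a) we get $h=\beta+\sum c_ie_i$ with $c_i\in k$ and a complete system of orthogonal idempotents $e_i\in\scA$. Then $0=\Tr(h)=\ell\beta+\sum c_i\Tr(e_i)$ gives $\beta\in k$.
\end{proof}

\subsection{Decompositions of $V$}
Let $V=P_1\oplus\dots\oplus P_\ell$ be a decomposition into submodules of rank one, with projections $e_i$. Then
\[ \h(P_1,\dots,P_\ell)=\Big\{\sum c_ie_i:c_i\in k,\ \sum c_i=0\Big\} \]
is an AD subalgebra of $\scL$ of dimension $\ell-1$. Its weight spaces in $V$ are the $P_i$. Its root spaces for the non-zero roots are the $e_i\scA e_j=\Hom_Q(P_j,P_i)$, $i\ne j$. The standard decomposition gives $\h$.

Let $\mm$ be a MAD. Call a root vector $u$ of $\mm$ {\em invertible} if there is $u'$ in the opposite root space with $[u,u']\in\mm$ and $[[u,u'],u]=2u\ne0$.

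\begin{theorem}\label{mad}
\begin{enumerate}
\item[\rm(a)] The MADs of $\scL$ are exactly the subalgebras $\h(P_1,\dots,P_\ell)$. In particular they all have dimension $\ell-1$.
\item[\rm(b)] Sending $\h(P_1,\dots,P_\ell)$ to $\{[P_1],\dots,[P_\ell]\}$ gives a bijection from the $\GL_\ell(Q)$-conjugacy classes of MADs to the unordered $\ell$-tuples of isomorphism classes of projective $Q$-modules of rank one.
\item[\rm(c)] A MAD is $\GL_\ell(Q)$-conjugate to $\h$ if and only if the root space of each of its non-zero roots is spanned by invertible root vectors.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{diag}, an AD subalgebra consists of commuting diagonalizable endomorphisms of $V$. A decomposition of the module $V$ has at most $\ell$ non-zero summands. So there is one on whose summands the whole subalgebra acts by scalars. By Theorem A the summands of rank at least $2$ are free, and we can split them into modules of rank one. Thus every AD subalgebra lies in some $\h(P_1,\dots,P_\ell)$. Since these all have the same dimension, (a) follows.

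(b) The MAD determines the $P_i$ up to order. Two decompositions are related by an element of $\GL_\ell(Q)$ exactly when their summands are isomorphic after reordering. Every $\ell$-tuple occurs, because a direct sum of $\ell\ge2$ projective modules of rank one is free by Theorem A.

(c) For $\h$, the root vectors $x^\la E_{ij}$ are invertible, with $u'=(x^\la)^{-1}E_{ji}$. Conversely, let $\mm=\h(P_1,\dots,P_\ell)$ and let $u\in e_i\scA e_j$ be invertible. From $uu'-u'u\in\mm$ we get $uu'=ce_i$ and $u'u=ce_j$ with $c\in k$. Then $[[u,u'],u]=2cu$, so $c=1$ and $u$ is an isomorphism $P_j\to P_i$. If such elements span the non-zero space $\Hom_Q(P_j,P_i)$, then $\End_Q(P_i)$ is spanned by its units. By Lemma~\ref{rigid} every $P_i$ is free, and (b) applies.
\end{proof}

\begin{remark}
The condition in (c) is preserved by all automorphisms of $\scL$. By (b) and Lemma~\ref{nonfree}, every non-fgc $\lsl_\ell(Q)$ therefore has a MAD which is not conjugate to $\h$ under any automorphism. So the Main Theorem does not extend to all MADs, for any $\ell$ or $Q$.
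\end{remark}

\section{Some preliminaries for the case $\ell=2$}

We use the tree of a valuation, as Bachmuth--Mochizuki \cite{BM} and Abramenko \cite{Ab} did to find non-elementary matrices over commutative rings. The non-free module of Lemma~\ref{nonfree} will let us orient some edges, and this yields an invariant that vanishes on all unipotent matrices.

\subsection{Setting}\label{set2}
Let $\ell=2$ and renumber the variables so that $q=q_{12}\ne1$. With $\rho,\sigma$ as in Lemma~\ref{nonfree}, consider the idempotent $e=\sigma\rho$. Its image is $\sigma Q\simeq Q$ and its kernel is $\ker\rho$. The formula
\[ g_c=1+(c-1)e \]
defines a homomorphism $k^\times\to\GL_2(Q)$, $c\mapsto g_c$.

\begin{proposition}\label{delta}
Suppose that $k$ has a discrete valuation $v\colon k^\times\twoheadrightarrow\ZZ$ for which $q-1$ and all $q_{ij}$ are units. Then there is a homomorphism $\delta\colon\GL_2(Q)\to\ZZ$ which vanishes on unipotent matrices and on monomial matrices, and satisfies $\delta(g_c)=v(c)$.
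\end{proposition}

\begin{proof}
Let $\pi\in k$ be a uniformizer. Put $v(\sum c_\la x^\la)=\min v(c_\la)$ and $Q^\circ=\{a\in Q:v(a)\ge0\}$. Then $\bar Q=Q^\circ/\pi Q^\circ$ is a quantum torus over the residue field, with $\bar q\ne1$. As $\bar Q$ is a domain, $v$ extends to a discrete valuation of $D$, with valuation ring $\mathcal O$ and central uniformizer $\pi$.

The group $\GL_2(Q)$ acts on the tree whose vertices are the classes $[L]$ of $\mathcal O$-lattices in $D^2$ modulo powers of $\pi$ \cite[II.1.1]{Se}. Let $\varepsilon$ be an oriented edge from $[L]$ to $[L']$, with $\pi L\subsetneq L'\subsetneq L$. The isomorphism class of the $\bar Q$-module
\[ M(\varepsilon)=(L\cap V)/(L'\cap V) \]
depends only on the $\GL_2(Q)$-orbit of $\varepsilon$. Put $\nu(\varepsilon)=1$ if $M(\varepsilon)\simeq\bar Q$, and $\nu(\varepsilon)=0$ otherwise. Let $\varepsilon^{\rm op}$ be the reversed edge. For a vertex $o$, define $\delta(g)$ as the sum of $\nu(\varepsilon)-\nu(\varepsilon^{\rm op})$ over the edges of a path from $o$ to $go$.

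We are in a tree, so the sum does not depend on the path. By invariance, $\delta$ is a homomorphism and does not depend on $o$. Hence $\delta$ kills every element that fixes a vertex. This includes the scalars $k^\times$ and the group $\GL_2(Q^\circ)$. It also includes every unipotent $u$, which stabilizes $L+(u-1)L$ because $(u-1)^2=0$.

Let $e'\in\Mat_2(Q^\circ)$ be an idempotent of rank one, and $g=1+(\pi-1)e'$. Then $g$ moves $[\mathcal O^2]$ along a single edge $\varepsilon$. Since $\mathcal O^2\cap V=(Q^\circ)^2$ and $gV=V$, we get
\[ M(\varepsilon)\simeq\bar e'\bar Q^2,\qquad M(\varepsilon^{\rm op})\simeq(1-\bar e')\bar Q^2. \]
For $e'=E_{11}$ both modules are free, so $\delta(\diag(\pi,1))=0$. Every monomial matrix is a product of a scalar, a power of $\diag(\pi,1)$ and an element of $\GL_2(Q^\circ)$, so it is killed by $\delta$.

For $e'=e$ the first module is free and the second is not, by Lemma~\ref{nonfree} applied to $\bar Q$. Thus $\delta(g_\pi)=1$. Finally $g_c\in\GL_2(Q^\circ)$ when $v(c)=0$, so $\delta(g_c)=v(c)$ for all $c$.
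\end{proof}

\begin{lemma}\label{prime}
There is a prime number $p$ with the following property. Every finitely generated subfield $k_0\subset k$ containing the $q_{ij}$ has a discrete valuation $v$ with $v(p)>0$ for which $q-1$ and all $q_{ij}$ are units.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_m$ be a transcendence basis of $\QQ(q_{ij})$. Consider the minimal polynomials over $\QQ(t_1,\dots,t_m)$ of the elements $q_{ij}^{\pm1}$ and $(q-1)^{\pm1}$. For almost all $p$ their coefficients are integral for the $p$-adic Gauss valuation. Fix such a $p$. Given $k_0$, enlarge the $t_i$ to a transcendence basis of $k_0$, and extend the corresponding Gauss valuation to the finite extension $k_0$. This valuation is discrete, and the listed elements are integral for it.
\end{proof}

\section{Proof of the main theorem}

\subsection{Conjugacy under $\GL_\ell(Q)$}
By Theorem~\ref{mad}, $\h'$ is a MAD of dimension $\ell'-1$ which satisfies the condition in \ref{mad}(c). These properties pass to $f(\h')$. Applying Theorem~\ref{mad} to $\lsl_\ell(Q)$ gives $\ell'=\ell$ and $f(\h')=g\h g^{-1}$ with $g\in\GL_\ell(Q)$.

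\subsection{The case $\ell\ge3$}
By Theorem A we can write $g=g_0\diag(u,1,\dots,1)$ with $g_0\in\EL_\ell(Q)$ and $u\in Q^\times$. The diagonal factor centralizes $\h$. Hence $f(\h')=g_0\h g_0^{-1}$, which proves (a).

\subsection{The case $\ell=2$}
Take $p$ as in Lemma~\ref{prime} and $g_p$ as in \ref{set2}. For $m\in\ZZ$ put $\h_m=g_p^m\h g_p^{-m}$. Suppose that an element of $\Aut_e(\scL)$ maps $\h_m$ to $\h_{m'}$. By Lemma~\ref{diag}(b),
\[ u_1\cdots u_s\,g_p^m=g_p^{m'}w, \]
where the $u_i\in\GL_2(Q)$ are unipotent and $w$ normalizes $\h$. The matrix $w$ permutes the weight spaces of $\h$ in $V$, so it is monomial.

All these matrices and their inverses are defined over a finitely generated subfield $k_0$ containing the $q_{ij}$. Apply Proposition~\ref{delta} to the quantum torus over $k_0$ with the same parameters, using the valuation of Lemma~\ref{prime}. We get $m\,v(p)=m'\,v(p)$, so $m=m'$. The $\h_m$ are therefore pairwise non-conjugate under $\Aut_e(\scL)$, which proves (b). \qed

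\begin{remark}
Elementary automorphisms of a Lie torus lift to every EALA having it as centreless core \cite[Prop.~1.6]{CNPY}. Two Cartan subalgebras of an EALA that induce the same subalgebra of the centreless core are conjugate \cite[Thm.~7.1]{CNPY}. For $\ell\ge3$, part (a) thus gives the conjugacy theorem of \cite{CNP2} with no further lifting argument. Part (b) shows that for $\ell=2$ the group $\Aut_e(\scL)$ does not suffice for conjugacy in the Lie torus.
\end{remark}

\end{document}
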